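\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On the Constant in the Katz--Petrov Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent centered random variables whose variances add up to one, and let $\Phi$ be the standard normal distribution function. We prove that
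$$
\sup_{t\in\mathbb R}\left|\PP\left(\sum_{i=1}^nX_i<t\right)-\Phi(t)\right|
\leq\frac23\sum_{i=1}^n\E\min\{X_i^2,|X_i|^3\}.
$$
The inequalities of Katz--Petrov and Osipov therefore hold with constant $2/3$. The best previous constant was $1.87$, and no constant below $0.5685$ is possible. We also determine the asymptotically exact constant: as the right-hand side tends to zero, the optimal factor converges to $(\sqrt{10}+3)/(6\sqrt{2\pi})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent real random variables with $\E X_i=0$ and $\sum_{i=1}^n\E X_i^2=1$. No higher moments are assumed. Write $S=\sum_{i=1}^nX_i$, and denote the standard normal distribution function and density by $\Phi$ and $\varphi$. Define
\begin{equation}
\Delta:=\sup_{t\in\mathbb R}|\PP(S<t)-\Phi(t)|,
\qquad
L:=\sum_{i=1}^n\E\psi(X_i),
\qquad
\psi(x):=\min\{x^2,|x|^3\}.
\end{equation}
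The \emph{exact constant} and the \emph{asymptotically exact constant} are
\begin{equation}
C:=\sup\frac{\Delta}{L},
\qquad
C_{\mathrm{AE}}:=\lim_{\ell\downarrow0}\ \sup_{L\leq\ell}\frac{\Delta}{L},
\end{equation}
where both suprema run over $n$ and over the laws of the summands. Let
$$
C_{\mathrm E}:=\frac{\sqrt{10}+3}{6\sqrt{2\pi}}=0.4097\ldots
$$
be Esseen's constant. We prove the following.

\begin{theorem}[The Katz--Petrov constants]
\label{thm.main}
For every $n\geq1$ and all $X_1,\ldots,X_n$ as above,
\begin{equation}
\Delta\leq\frac23L.
\label{eq.main}
\end{equation}
Moreover,
\begin{equation}
C>0.5685,\qquad C_{\mathrm{AE}}=C_{\mathrm E}.
\end{equation}
\end{theorem}

\begin{remark}
The theorem determines $C_{\mathrm{AE}}$, but it does not determine $C$. It reduces the ratio of the upper bound for $C$ to the lower bound from more than $3$ to less than $1.18$. We expect that the two-point laws of Section~\ref{subsec.lower} are extremal, but we have not proved this.
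\end{remark}

The two classical forms of the inequality are consequences of \eqref{eq.main}.

\begin{corollary}[Katz--Petrov and Osipov inequalities]
Let $\xi_1,\ldots,\xi_n$ be independent and centered, with $0<\sigma^2:=\sum_i\E\xi_i^2<\infty$, and define $\Delta$ using $X_i=\xi_i/\sigma$. Let $f$ be an even function such that $f(x)$ and $x/f(x)$ are positive and nondecreasing for $x>0$. Then
\begin{equation}
\Delta\leq\frac{2}{3\sigma^2f(\sigma)}\sum_{i=1}^n\E\,\xi_i^2f(\xi_i).
\label{eq.katz}
\end{equation}
Also, for every $\epsilon>0$,
\begin{equation}
\Delta\leq\frac23\sum_{i=1}^n\left(
\frac{\E[\xi_i^2;\,|\xi_i|\geq\epsilon\sigma]}{\sigma^2}
+\frac{\E[|\xi_i|^3;\,|\xi_i|<\epsilon\sigma]}{\sigma^3}\right).
\label{eq.osipov}
\end{equation}
\end{corollary}

Indeed, $f(x)/f(\sigma)\geq\min\{1,|x|/\sigma\}$ for $x\neq0$, and $\psi(x)$ is at most each of $x^2$ and $|x|^3$. The choices $f(x)=\min\{|x|,\sigma\}$ and $\epsilon=1$ give back \eqref{eq.main}, so $C$ is the best universal constant in both \eqref{eq.katz} and \eqref{eq.osipov}. Taking $f(x)=|x|^\delta$ gives Lyapunov's inequality with constant $2/3$ for every $0<\delta\leq1$.

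\subsection{Background and related work}

The quantity $L$ tends to zero along a triangular array exactly when Lindeberg's condition holds. An estimate $\Delta\leq CL$ is thus the quantitative form of Lindeberg's central limit theorem. Katz \cite{Katz} proved \eqref{eq.katz}, with an unspecified constant, for identically distributed summands. Petrov \cite{Petrov} removed that restriction, and Osipov \cite{Osipov} obtained \eqref{eq.osipov}.

The problem of evaluating the constant goes back to the same decade. Feller \cite{Feller} proved $C\leq6$, and Chen and Shao \cite{ChenShao} obtained $4.1$ by Stein's method. Paditz gave the bound $3.51$, and Korolev and Popov gave $2.011$; see \cite{KD} for this history. The closest earlier result is the bound $C\leq1.87$ of Korolev and Dorofeeva \cite{KD}, which to our knowledge has not been improved since. Gabdullin, Makarenko and Shevtsova \cite{GMS} studied exact and asymptotically exact constants in the related inequalities of Esseen and Rozovskii. Two-point laws are the usual source of lower bounds in this literature, and we claim no novelty for the example that gives $C>0.5685$.

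More is known when third moments are finite. The best constant in the Berry--Esseen inequality lies between $C_{\mathrm E}$ \cite{Esseen} and $0.5583$ \cite{Shevtsova}. Chistyakov \cite{Chistyakov} proved that the asymptotically exact constant in that inequality is $C_{\mathrm E}$.

The bound in \cite{KD} is derived from the Berry--Esseen inequality by truncating the summands, which changes their means and variances. Here we split each law into two centered laws. We compensate for the lost variance by applying the Berry--Esseen inequality to several independent copies of the remaining sum. The error caused by the dependence between the two parts is then a covariance, and Harris' inequality \cite{Harris} shows that it has the favorable sign. Splitting a centered law by balancing its two tails is a classical device, treated systematically in \cite{Pinelis}. Passing to independent copies is a form of the familiar tensor power trick.

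\section{Proof of the main theorem}

\subsection{Preliminaries}

We use three published results on normal approximation. The upper bound \eqref{eq.main} needs only the first.

\begin{theorem}[Known third-moment bounds]
\label{thm.known}
For $X_1,\ldots,X_n$ as in the introduction, put $L_3:=\sum_i\E|X_i|^3$.
\begin{enumerate}
\item[(a)] \textup{(Shevtsova \cite{Shevtsova})} $\Delta\leq0.5583\,L_3$.
\item[(b)] \textup{(Chistyakov \cite{Chistyakov})} For every $\epsilon>0$ there is $\ell(\epsilon)>0$ such that $L_3\leq\ell(\epsilon)$ implies $\Delta\leq(C_{\mathrm E}+\epsilon)L_3$.
\item[(c)] \textup{(Esseen \cite{Esseen})} There is a two-point law whose normalized i.i.d.\ sums satisfy $\Delta/L_3\to C_{\mathrm E}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Put $\varphi_0:=\varphi(0)=0.39894\ldots$ and
\begin{equation}
N(s):=\Phi(s)-\frac12,
\qquad
r(s):=\varphi_0s-N(s)=\varphi_0\int_0^s\bigl(1-e^{-x^2/2}\bigr)\dd x.
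\end{equation}
For $x\geq0$ we have $1-e^{-x^2/2}\leq2x^2/(4+x^2)\leq\min\{x^2/2,x/2\}$. Hence
\begin{equation}
0\leq r(s)\leq\min\left\{\frac{\varphi_0s^3}{6},\frac{s^2}{10}\right\},
\qquad s\geq0.
\label{eq.r}
\end{equation}
The substitution $x=sy$ shows that $r(s)/s^3$ decreases on $(0,\infty)$. We also use $|\Phi''|\leq\varphi(1)<0.242$.

\begin{definition}[Comparison functions]
Let
\begin{equation}
h(s):=
\begin{cases}
N(s),&s\leq0,\\
\varphi_0s-s^2/24,&0\leq s\leq12\varphi_0,\\
3/\pi,&s\geq12\varphi_0.
\end{cases}
\end{equation}
For $0\leq V\leq1$, let
\begin{equation}
\begin{aligned}
\gamma(V)&:=V+\min\{0.085V,\ 0.035,\ 0.15(1-V)\},\\
T_V(s)&:=\gamma(V)\Phi(s)+(1-\gamma(V))h(s),\\
\kappa(V)&:=0.121\,\gamma(V)+\frac{1-\gamma(V)}{24}.
\end{aligned}
\end{equation}
\end{definition}

The function $\gamma$ increases from $0$ to $1$, so $\kappa$ is increasing as well.

Most of the work lies in the next estimate, which compares a sum of variance at most one with the unscaled normal law. It is proved in Section~\ref{sec.deficient}.

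\begin{theorem}[Lower-tail bound with deficient variance]
\label{thm.deficient}
Let $R$ be a finite sum of independent centered random variables. Suppose that their variances add up to $V\leq1$ and their third absolute moments add up to $M<\infty$. Then, for every $s\in\mathbb R$,
\begin{equation}
\PP(R<s)\geq T_V(s)-\frac23M.
\label{eq.deficient}
\end{equation}
\end{theorem}

To apply this theorem we separate the large values of each summand from the small ones, keeping both parts centered.

\begin{proposition}[Centered splitting]
\label{prop.split}
Put $\rho:=2\sqrt2-2$. If $X$ is centered with finite variance, then
$$
\operatorname{Law}(X)=(1-w)\operatorname{Law}(Y)+w\operatorname{Law}(Z)
$$
for some $w\in[0,1]$ and some centered $Y,Z$ with finite variances such that
\begin{equation}
|Y|\leq1,
\qquad
\E Y^2\leq\E Z^2,
\qquad
\E\psi(Z)\geq\rho\,\E Z^2.
\label{eq.split}
\end{equation}
\end{proposition}

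\begin{proof}
If $|X|\leq1$ almost surely, take $w=0$, $Y=X$, and $Z$ uniform on $\{-1,1\}$. Otherwise, replacing $X$ by $-X$ if necessary, assume that
$$
m:=\E[|X|;\,X<-1]\geq\E[X;\,X>1],\qquad m>0.
$$
Let $q$ be the quantile function of $X$, and put $\alpha:=\PP(X<-1)$. The continuous function $\beta\mapsto\int_\beta^1q$ equals $\E X_+=\E X_-\geq m$ at $\beta=\PP(X\leq0)$, and it is at most $m$ at $\beta=\PP(X\leq1)$. Fix $\beta$ between these two points with $\int_\beta^1q=m$. Then $\alpha\leq\beta<1$.

Let $U$ be uniform on $(0,1)$ and put $w:=\alpha+1-\beta$. Let $Y$ have the law of $q(U)$ given $U\in(\alpha,\beta)$, with $Y=0$ if $\alpha=\beta$. Let $Z$ have the law of $q(U)$ given $U\notin(\alpha,\beta)$. Both variables are centered, $|Y|\leq1$, and the mixture formula holds.

Put $b:=q(\beta+)\geq0$. Almost surely, $-1\leq Y\leq b$, while $Z<-1$ or $Z\geq b$. Thus
$$
(Y+1)(Y-b)\leq0\leq(Z+1)(Z-b),
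$$
and taking expectations gives $\E Y^2\leq b\leq\E Z^2$.

The maximum of $x(1-x)/(1+x)$ on $[0,1]$ is $3-2\sqrt2=1-\rho$. Therefore $x^2-\psi(x)\leq(1-\rho)(x^2+x)$ for $x\geq0$. The negative values of $Z$ are below $-1$, where $\psi(x)=x^2$. For the same reason, $\E Z_+=\E Z_-\leq\E Z_-^2$. It follows that
$$
\E Z^2-\E\psi(Z)\leq(1-\rho)(\E Z_+^2+\E Z_+)\leq(1-\rho)\E Z^2.
$$
\end{proof}

\begin{lemma}[Averaging the comparison function]
\label{lem.average}
The function $g:=\Phi-h$ satisfies $0\leq g\leq0.5026$. If $B$ is centered with variance $W<\infty$, then for all $t\in\mathbb R$ and $0\leq V\leq1$,
\begin{equation}
\E\,T_V(t-B)\geq\Phi(t)-\frac{2\rho}{3}(1-V)+\kappa(V)(1-V-W).
\label{eq.average}
\end{equation}
\end{lemma}

\begin{proof}
We have $g=1/2$ on $(-\infty,0]$. On $[0,5/4]$, $[5/4,2]$ and $[2,\infty)$, the numbers $1/2$, $4/5$ and $3/\pi$, respectively, lie between $h$ and $\Phi$. Hence $g\geq0$.

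On $(0,12\varphi_0)$,
$$
g'(s)=\varphi(s)-\varphi_0+\frac{s}{12},
\qquad
g''(s)=\frac1{12}-s\varphi(s).
$$
The signs of $g''$ are $+,-,+$ in that order, and $g'(0)=0$. So $g$ has at most one local maximum in this interval. Since $g'(0.43)>0>g'(0.44)>-0.0002$, it lies in $[0.43,0.44]$, where $g$ is concave. Its value is at most $g(0.44)+0.000002<0.5026$, because $g(0.44)=0.50256\ldots$. For $s\geq12\varphi_0$ we have $g(s)\leq1-3/\pi$. This proves the bounds on $g$.

The function $h'$ is Lipschitz and $h''\geq-1/12$ almost everywhere. Hence $T_V''\geq-2\kappa(V)$ almost everywhere. By Taylor's formula and $\E B=0$,
$$
\E\,T_V(t-B)\geq T_V(t)-\kappa W\geq\Phi(t)-0.5026(1-\gamma)-\kappa W,
$$
where $\gamma=\gamma(V)$ and $\kappa=\kappa(V)$. It remains to prove
$$
0.5026(1-\gamma)\leq\left(\frac{2\rho}{3}-\kappa\right)(1-V).
$$
Put $d:=\gamma-V$. Since $2\rho/3-\kappa\geq0.5106-0.0794\gamma$, it is enough to check
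\begin{equation}
(1-V)(0.0794\gamma-0.008)\leq0.5026\,d.
\label{eq.d}
\end{equation}
If $d=0.085V$, the right side minus the left side is at least $0.086V^2-0.0515V+0.008$, a quadratic with negative discriminant. If $d=0.035$, the left side is at most
$$
0.0794(1-V)(V-0.065)\leq0.0794\cdot0.4675^2<0.0174<0.5026\,d.
$$
If $d=0.15(1-V)$, then \eqref{eq.d} follows from $0.0714<0.15\cdot0.5026$.
\end{proof}

\subsection{Reduction to bounded summands}
\label{subsec.reduction}

We now deduce \eqref{eq.main} from Theorem~\ref{thm.deficient}.

Apply Proposition~\ref{prop.split} to each $X_i$, obtaining $w_i,Y_i,Z_i$. Let $I_i\sim\operatorname{Bernoulli}(w_i)$, and take all the variables $I_i,Y_i,Z_i$ to be independent. Then $S$ has the law of $R+B$, where
$$
R:=\sum_{i=1}^n(1-I_i)Y_i,
\qquad
B:=\sum_{i=1}^nI_iZ_i.
$$
Write $u_i:=\E Y_i^2$, $v_i:=\E Z_i^2$ and $m_i:=\E|Y_i|^3$. Define the following functions of $I=(I_1,\ldots,I_n)$:
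\begin{equation}
V:=\sum_{i=1}^n(1-I_i)u_i,
\qquad
W:=\sum_{i=1}^nI_iv_i,
\qquad
M:=\sum_{i=1}^n(1-I_i)m_i.
\end{equation}
Since $u_i\leq v_i$, we have $u_i\leq\E X_i^2$. Thus $V\leq1$ for every value of $I$. The normalization and \eqref{eq.split} give
\begin{equation}
\E(1-V)=\E W,
\qquad
\E M+\rho\,\E W\leq L.
\label{eq.budget}
\end{equation}

Given $I$, the variables $R$ and $B$ are independent and centered, with variances $V$ and $W$. Theorem~\ref{thm.deficient} and Lemma~\ref{lem.average} yield
\begin{equation}
\begin{aligned}
\PP(R+B<t\mid I)
&\geq\E[T_V(t-B)\mid I]-\frac23M\\
&\geq\Phi(t)-\frac23\bigl(M+\rho(1-V)\bigr)+\kappa(V)(1-V-W).
\end{aligned}
\label{eq.conditional}
\end{equation}

Changing $I_i$ from $0$ to $1$ lowers $V$ by $u_i$ and lowers $1-V-W$ by $v_i-u_i\geq0$. Hence $\kappa(V)$ and $1-V-W$ are both nonincreasing in every coordinate of $I$. Harris' inequality \cite{Harris} states that two such functions of independent Bernoulli variables have nonnegative covariance. Therefore
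\begin{equation}
\E[\kappa(V)(1-V-W)]\geq\E\kappa(V)\cdot\E(1-V-W)=0.
\end{equation}
Taking expectations in \eqref{eq.conditional} and using \eqref{eq.budget}, we obtain
$$
\PP(S<t)\geq\Phi(t)-\frac23(\E M+\rho\,\E W)\geq\Phi(t)-\frac23L.
$$
The same bound for $-S$ at the point $-t$ gives $\PP(S\leq t)\leq\Phi(t)+\frac23L$. This proves \eqref{eq.main}.

\subsection{Small values of $L$}

We keep the notation of Section~\ref{subsec.reduction} and prove $C_{\mathrm{AE}}\leq C_{\mathrm E}$. Fix $0<\epsilon<1/2$.

Since $m_i\leq u_i\leq v_i$, for every value of $I$ we have
\begin{equation}
M\leq\sum_{i=1}^nm_i=\E M+\sum_{i=1}^nw_im_i\leq\E M+\E W\leq\frac L\rho.
\label{eq.M}
\end{equation}
Also $(1-w_i)u_i\leq((1-w_i)m_i)^{2/3}\leq L^{2/3}$, so
$$
\E(1-V)^2=(\E W)^2+\sum_{i=1}^nw_i(1-w_i)u_i^2
\leq(\E W)^2+L^{2/3}\E W\leq3L^{5/3}.
$$
The last step uses $\E W\leq L/\rho$ and $L\leq1$. Thus $\PP(V<1-\epsilon)\leq3\epsilon^{-2}L^{5/3}$.

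On the event $V\geq1-\epsilon$, inequality \eqref{eq.M} gives $M/V^{3/2}\leq4L$. If $4L\leq\ell(\epsilon)$, we may apply Theorem~\ref{thm.known}(b) to $R/\sqrt V$ conditionally on $I$. By Taylor's formula and the bound $|\partial_V\Phi(t/\sqrt V)|\leq0.121/V$,
$$
\begin{aligned}
\PP(R+B<t\mid I)
&\geq\E\left[\Phi\left(\frac{t-B}{\sqrt V}\right)\,\middle|\,I\right]-(C_{\mathrm E}+\epsilon)\frac{M}{V^{3/2}}\\
&\geq\Phi(t)-\frac{0.121(W+1-V)}{1-\epsilon}-\frac{(C_{\mathrm E}+\epsilon)M}{(1-\epsilon)^{3/2}}.
\end{aligned}
$$
Average over $I$, and repeat the argument for $-S$. Since $0.242<\rho C_{\mathrm E}$, \eqref{eq.budget} gives
$$
\Delta\leq\frac{0.242\,\E W+(C_{\mathrm E}+\epsilon)\E M}{(1-\epsilon)^{3/2}}+\frac{3L^{5/3}}{\epsilon^2}
\leq\frac{C_{\mathrm E}+\epsilon}{(1-\epsilon)^{3/2}}\,L+\frac{3L^{5/3}}{\epsilon^2}.
$$
Divide by $L$, let $L\to0$, and then let $\epsilon\to0$.

\subsection{Lower bounds}
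\label{subsec.lower}

For the sums in Theorem~\ref{thm.known}(c), all normalized summands lie in $[-1,1]$ once $n$ is large. Then $L=L_3\to0$, which proves $C_{\mathrm{AE}}\geq C_{\mathrm E}$.

Next take $n=1$ and $0<b<1$, and let
$$
\PP(X_1=b)=\frac1{1+b^2},
\qquad
\PP(X_1=-1/b)=\frac{b^2}{1+b^2}.
$$
This law has mean zero and variance one, and $L=(1+b^3)/(1+b^2)$. Evaluating at $t=b$ gives
\begin{equation}
C\geq\frac{(1+b^2)\Phi(b)-b^2}{1+b^3}.
\end{equation}
For $b=0.32$ we have $\Phi(b)=0.625515\ldots$, and the right-hand side exceeds $0.5685$. All parts of Theorem~\ref{thm.main} now follow, once Theorem~\ref{thm.deficient} is proved.

\section{Proof of Theorem~\ref{thm.deficient}}
\label{sec.deficient}

We apply the Berry--Esseen inequality to about $1/V$ independent copies of $R$. Since $1/V$ need not be an integer, we average the resulting bounds over two consecutive numbers of copies.

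If $V=0$, then $R=0$ and $T_0(s)=h(s)\leq\mathbf1\{s>0\}$, so there is nothing to prove. Assume $V>0$, fix $s$, and write
\begin{equation}
Q:=\PP(R<s),\quad
\nu:=\sqrt V,\quad
z:=\frac s\nu,\quad
\gamma:=\gamma(V),\quad
e_k:=\frac{0.5583\,M}{\sqrt k\,\nu^3}.
\end{equation}
Cantelli's inequality reads
\begin{equation}
Q\geq\frac{s^2}{V+s^2}=\frac{z^2}{1+z^2},\qquad s>0.
\label{eq.cantelli}
\end{equation}
If the sum of $k$ independent copies of $R$ is less than $ks$, then at least one copy is less than $s$. Applying Theorem~\ref{thm.known}(a) to all the summands of these copies gives
\begin{equation}
kQ\geq1-(1-Q)^k\geq\frac12+N(\sqrt k\,z)-e_k,
\qquad k=1,2,\ldots.
\label{eq.copies}
\end{equation}

\subsection{Low thresholds}

Here we assume $s\leq5/8$. For $0\leq s\leq5/8$, inequality \eqref{eq.r} gives $r(s)\leq s^2/24$. Hence $h(s)\leq N(s)$ throughout the present range, and it is enough to prove
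\begin{equation}
Q+\frac23M\geq N(s)+\frac\gamma2.
\label{eq.low}
\end{equation}
We first show that, at positive thresholds, the concave function $N$ in \eqref{eq.copies} can be replaced by its tangent at zero.

\begin{claim}
\label{claim.tangent}
If $s>0$, $k\geq2$ and $Q\leq2/3$, then
$$
kQ+1.003\,e_k\geq\frac12+\varphi_0\sqrt k\,z.
$$
\end{claim}

\begin{proof}
Put $x:=kQ$, $y:=\sqrt k\,z$ and $G:=x-1+(1-Q)^k$. By \eqref{eq.copies},
$$
x+e_k\geq\frac12+\varphi_0y+G-r(y).
$$
We must therefore show that $r(y)\leq G+0.003\,e_k$.

We always have $G\geq x-1$. If $x\leq2$, Bernoulli's inequality gives $(1-x/k)^k\geq(1-x/2)^2$, and hence $G\geq x^2/4$. Moreover, $y^2\leq x/(1-Q)$ by \eqref{eq.cantelli}.

If $x\geq1.2$, then $y^2\leq3x$, and \eqref{eq.r} gives $r(y)\leq0.3x\leq G$.

If $x\leq1.2$, we use $Q\leq x/2$ to obtain
\begin{equation}
r(y)\leq\frac{\varphi_0}{6}\left(\frac{x}{1-x/2}\right)^{3/2}.
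\label{eq.cubic}
\end{equation}
The right-hand side is at most $x^2/4$ whenever $x(1-x/2)^3\geq4\varphi_0^2/9=0.0707\ldots$. This holds on $[0.1,1.2]$, because $x(1-x/2)^3$ is log-concave there and exceeds $0.076$ at both endpoints.

Finally, suppose $x<0.1$. Then \eqref{eq.cubic} gives
$$
r(y)-G\leq0.072\,x^{3/2}-\frac{x^2}{4}\leq\frac{27}{4}\,0.072^4<0.0002.
$$
On the other hand, \eqref{eq.copies} forces $e_k\geq1/2-x>0.4$, so $0.003\,e_k>0.0002$.
\end{proof}

The next claim chooses the number of copies.

\begin{claim}
\label{claim.number}
There is a random positive integer $K$ taking at most two values, with $K=1$ if $V\geq0.84$, such that
\begin{equation}
\nu\,\E K^{1/2}\leq1,
\qquad
\E K^{-1}\leq\frac{V}{0.84},
\label{eq.K1}
\end{equation}
and, with $\vartheta:=\PP(K=1)$,
\begin{equation}
\nu\,\E K^{-1/2}\geq\gamma+0.033\left(\frac{\vartheta}{V}-1\right)_+.
\label{eq.K2}
\end{equation}
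\end{claim}

\begin{proof}
If $V\geq0.84$, take $K=1$. Then \eqref{eq.K1} is clear. Inequality \eqref{eq.K2} follows from
$$
\nu-V=\frac{\nu(1-V)}{1+\nu}\geq0.47(1-V),
\qquad
\gamma-V\leq0.15(1-V),
\qquad
\frac1V-1\leq1.2(1-V).
$$

Now let $a:=V/0.84<1$. Choose $j\geq1$ with $1/(j+1)<a\leq1/j$, and let $K\in\{j,j+1\}$ satisfy $\E K^{-1}=a$. We use Kantorovich's inequality in two forms: if $0<p\leq\xi\leq q$, then
$$
\E\xi\cdot\E\xi^{-1}\leq\frac{(p+q)^2}{4pq},
\qquad
\frac{\E\xi^2}{(\E\xi)^2}\leq\frac{(p+q)^2}{4pq}.
$$
The first form gives $\E K\leq9/(8a)$. Thus $(\nu\,\E K^{1/2})^2\leq V\,\E K\leq0.945$, which proves \eqref{eq.K1}.

If $V\leq0.42$, then $j\geq2$ and $\vartheta=0$. Apply the second form to $\xi=K^{-1/2}$, for which $q/p\leq\sqrt{3/2}$. It gives
$$
\nu\,\E K^{-1/2}\geq0.9948\,\nu\sqrt a=\frac{0.9948}{\sqrt{0.84}}\,V\geq1.085V\geq\gamma.
$$

If $0.42<V<0.84$, then $j=1$, $\vartheta=2a-1$, and $\E K^{-1/2}=\sqrt2-1+(2-\sqrt2)a$. Consequently
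$$
\nu\,\E K^{-1/2}-V\geq P(\nu):=0.414\nu-\nu^2+0.697\nu^3.
$$
On $[0.64,1]$ the cubic $P$ decreases up to $\nu=0.6535\ldots$ and increases afterwards. Its minimum there exceeds $0.037$, and $P(\sqrt{0.72})>0.057$. For $V\leq0.72$ we have $\vartheta\leq V$, so the last term of \eqref{eq.K2} vanishes. For $V>0.72$ that term is less than $0.007$, because $\vartheta\leq a<1.2V$. As $\gamma-V\leq0.035$, inequality \eqref{eq.K2} holds in both ranges.
\end{proof}

We can now prove \eqref{eq.low}. If $V<0.84$, then $\gamma\leq0.864$, so the right-hand side of \eqref{eq.low} is at most $N(5/8)+0.432<0.6661$. In that case we may assume $Q\leq2/3$. Hence, when $s>0$, Claim~\ref{claim.tangent} applies to every value $k\geq2$ taken by $K$.

For each value $k$ of $K$, we assert that
\begin{equation}
\nu\sqrt k\,Q+\frac{0.56\,M}{kV}
\geq\frac{\nu}{2\sqrt k}+N(s)+r(s_+)\left(1-\frac{\mathbf1\{k=1\}}{V}\right).
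\label{eq.line}
\end{equation}
If $s\leq0$, multiply \eqref{eq.copies} by $\nu/\sqrt k\leq1$. Convexity of $N$ on $(-\infty,0]$ gives $(\nu/\sqrt k)N(\sqrt k\,z)\geq N(s)$, and \eqref{eq.line} follows. If $s>0$ and $k\geq2$, multiply Claim~\ref{claim.tangent} by $\nu/\sqrt k$, and use $1.003\cdot0.5583<0.56$ and $\varphi_0s=N(s)+r(s)$. If $s>0$ and $k=1$, multiply \eqref{eq.copies} by $\nu$. Since $r(s)/s^3$ is decreasing,
$$
\nu N(s/\nu)=\varphi_0s-\nu\,r(s/\nu)\geq N(s)+r(s)-\frac{r(s)}{V}.
$$
This proves \eqref{eq.line} in all cases.

Average \eqref{eq.line} over $K$. By \eqref{eq.K1}, the average of the left-hand side is at most $Q+\frac23M$. By \eqref{eq.r}, $0\leq r(s_+)<0.0165$. Therefore \eqref{eq.K2} gives
$$
Q+\frac23M\geq N(s)+\frac12\left[\nu\,\E K^{-1/2}-0.033\left(\frac{\vartheta}{V}-1\right)_+\right]
\geq N(s)+\frac\gamma2,
$$
as required.

\subsection{High thresholds}

For $s\geq5/8$, one copy of $R$ and Cantelli's inequality are enough.

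\begin{claim}
\label{claim.high}
For every $s\geq5/8$,
\begin{equation}
\frac{s^2}{1+s^2}\geq h(s),
\qquad
\frac{s^2}{0.775+s^2}\geq h(s)+\frac15g(s).
\label{eq.high}
\end{equation}
\end{claim}

\begin{proof}
First let $5/8\leq s\leq0.8$. Then $s^2/(1+s^2)\geq0.4s\geq h(s)$. For the second inequality, Lemma~\ref{lem.average} allows us to replace $g/5$ by $0.10052$. At $s=5/8$ the left side exceeds $0.335$, while $h(s)+0.10052<0.334$. On this interval the left side has derivative greater than $0.48$, and $h'\leq\varphi_0$. So the inequality holds on the whole interval.

For $s\geq0.8$ we show that
\begin{equation}
h(s)\leq1-\frac{1}{0.8+s^2}.
\label{eq.hbound}
\end{equation}
Expanding both sides verifies the identity
$$
\begin{aligned}
&24\left[(0.8+s^2)\left(1-0.399s+\frac{s^2}{24}\right)-1\right]\\
&\qquad=(s-4.55)^2(s^2-0.476s-0.2341)+0.06328s+0.04645525.
\end{aligned}
$$
The right-hand side is positive for $s\geq0.8$. Since $\varphi_0<0.399$, this proves \eqref{eq.hbound} on $[0.8,12\varphi_0]$. Beyond that interval, $h$ is constant and the right side of \eqref{eq.hbound} increases.

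The first inequality of \eqref{eq.high} is weaker than \eqref{eq.hbound}. For the second,
$$
h(s)+\frac15g(s)=\frac45h(s)+\frac15\Phi(s)
\leq1-\frac{0.8}{0.8+s^2}\leq\frac{s^2}{0.775+s^2}.
$$
\end{proof}

Put $\lambda:=\min\{1,V^{3/2}/0.84\}$. Taking $k=1$ in \eqref{eq.copies} and using $z\geq s$, we have $Q\geq\Phi(s)-0.56M/V^{3/2}$. Combine this bound and \eqref{eq.cantelli} with weights $\lambda$ and $1-\lambda$:
\begin{equation}
Q+\frac23M\geq\lambda\Phi(s)+(1-\lambda)\frac{s^2}{V+s^2}.
\label{eq.mix}
\end{equation}
Recall that $T_V=h+\gamma g$ and $g\geq0$.

If $V\leq0.775$, Claim~\ref{claim.high} bounds the right-hand side of \eqref{eq.mix} from below by $h(s)+(0.2+0.8\lambda)g(s)$. Here
$$
V-0.8\lambda=V-\frac{V^{3/2}}{1.05}\leq\frac{4}{27}\cdot1.05^2<0.165,
$$
so $0.2+0.8\lambda\geq V+0.035\geq\gamma$.

If $V\geq0.775$, Claim~\ref{claim.high} gives the lower bound $h(s)+\lambda g(s)$. The function $V^{3/2}/0.84-0.85V-0.15$ is positive at $V=0.775$ and increasing on $[0.775,1]$. Hence $\lambda\geq0.85V+0.15\geq\gamma$.

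In both cases $Q+\frac23M\geq T_V(s)$, and Theorem~\ref{thm.deficient} is proved.

\end{document}
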